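\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{claimms}{Claim MS}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\LBDC}{\texttt{LocBipartDC}}

\title{Finding Densely Connected Clusters Locally:\\ A Short Analysis and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local clustering algorithms recover structure near a seed vertex without reading the whole graph. Macgregor and Sun (ICML 2021) gave such an algorithm for almost-bipartite pairs of clusters. Their main theorem states that, from many seeds in a pair of bipartiteness ratio $\beta$ and volume $\gamma$, it finds a pair of ratio $O(\sqrt\beta)$. We show that this statement is false, and give a one-page proof of the optimal corrected statement. The same computation finds a pair of ratio $O(\sqrt{\beta\log\gamma})$ and volume $O(\gamma)$ in the claimed time, and subdivided expanders show that this ratio is tight for the algorithm. The proof replaces the Lov\'asz--Simonovits curve with one application of the Cauchy--Schwarz inequality. It also gives the original statement, with its original constant, for every $\gamma\le10^{50}$.
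\end{abstract}

\section{Introduction}

A local clustering algorithm receives a vertex of a large graph and looks for a good cluster nearby, in time governed by the size of that cluster. In this paper the target is a pair of disjoint sets $L,R$ such that nearly every edge touching $L\cup R$ runs between $L$ and $R$. The quality of a pair is measured by Trevisan's bipartiteness ratio~\cite{Tre}
\[
\beta(L,R)\triangleq 1-\frac{2|E(L,R)|}{\vol(L\cup R)}.
\]
Macgregor and Sun~\cite{MS} designed a Pagerank-based algorithm \LBDC{} for this problem. Their main result (Theorem~1 of the June 2021 arXiv version, to which all our comments refer) is the following.

\begin{claimms}
Suppose that an $n$-vertex graph $G$ contains a pair with $\beta(L,R)\le\beta$ and $\vol(L\cup R)\le\gamma$. For all seeds $v$ in some subset of $L\cup R$ with at least half of its volume, $\LBDC(G,v,\gamma,\sqrt{7560\beta})$ outputs a pair of ratio $O(\sqrt\beta)$ and volume $O(\gamma/\beta)$, in time $O(\beta^{-1}\gamma\log n)$.
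\end{claimms}

\subsection{Our Contribution}

We do not prove Claim~MS in full, because \emph{it is false}. On a large bipartite expander, the algorithm explores only a small fraction of the graph, and every set that small has a large boundary. The algorithm therefore returns nothing, although the graph itself is a pair of ratio $0$.

Our first result, Theorem~\ref{thm:upper}, is a short proof of the correct guarantee. We keep the hypotheses, the Pagerank computation and the sweep, and change only the threshold at which the sweep accepts a pair.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Ratio & Volume & Time\\
\midrule
Claim MS & $\sqrt{7560\beta}$ & $O(\gamma/\beta)$ & $O(\beta^{-1}\gamma\log n)$\\
Theorem~\ref{thm:upper} & $\sqrt{63\beta\ln(30\gamma)}$ & $40\gamma$ & $O(\beta^{-1}\gamma\log n)$\\
\bottomrule
\end{tabular}
\end{center}
For $\gamma\le10^{50}$ the second row implies the first, so in that range we prove Claim~MS for the unmodified algorithm.

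The argument in~\cite{MS} takes twelve lemmas. It involves a non-linear operator on the double cover, an induction on the Lov\'asz--Simonovits curve~\cite{LS}, and two results imported from~\cite{ACL}. Our argument starts from one linear equation satisfied by the computed vector. Pairing this equation with a smoothed indicator of the target shows that the vector has large entries, and pairing it with the indicators of the level sets shows that one of them is good. The proof uses no outside result and is given in full in Appendix~\ref{app:upper}.

Our second result, Theorem~\ref{thm:lower}, is the matching lower bound. On suitable bipartite graphs, from every seed, every pair that the algorithm examines has ratio $\Omega(\min\{1,\sqrt{\beta\log\gamma}\})$.

\subsection{Related Work}

Andersen, Chung and Lang~\cite{ACL} introduced the push procedure and proved the guarantee $O(\sqrt{\Phi\log\gamma})$ for a target set of conductance $\Phi$. Our Lemmas~\ref{lem:push} and~\ref{lem:mass} are signed versions of their invariant, support bound and escape estimate. Signed vectors and their threshold rounding are due to Trevisan~\cite{Tre}. Li and Peng~\cite{LP} use them in a local algorithm that achieves ratio $O(\sqrt{\beta/\eta})$ with volume $O(\gamma^{1+\eta})$ for $0<\eta<1/2$.

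The closest analysis to ours is the simplified treatment of conductance by Andersen and Chung~\cite{AC}; see also Kwok, Lau and Lee~\cite{KLL}. It already avoids the Lov\'asz--Simonovits curve, and we take from it the idea of bounding the flow across each level cut, which is inequality~\eqref{eq:flow} below. That analysis then selects a starting level by a pigeonhole argument and iterates over level sets of geometrically growing volume. We replace both steps with one Cauchy--Schwarz inequality. This is a level-set form of the familiar method of bounding an $\ell_1$ gradient by an entropy or Fisher information; see~\cite{BDKY} for random walks, and~\cite{Chen} for the link between Fisher information and flow across level sets.

Limitations of Pagerank for conductance were shown by Zhu, Lattanzi and Mirrokni~\cite{ZLM} and by Chan, Kwok and Lau~\cite{CKL}, using other graphs. We are not aware of an earlier counterexample to Claim~MS. The second theorem of~\cite{MS}, on digraphs, has a separate proof and is not considered here.

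\section{Preliminaries}

\paragraph{Notation.}
The graph $G=(V,E)$ is simple, undirected and unweighted, with $n$ vertices, none of them isolated. For $S\subseteq V$, we write $\chi_S$ for its indicator, $\vol(S)=\sum_{u\in S}\deg(u)$ for its volume, and $\partial S$ for the set of edges leaving it. A \emph{pair} $(L,R)$ consists of two disjoint vertex sets, not both empty, and $E(L,R)$ is the set of edges between them. For $f,g\in\mathbb R^V$ let
\[
\ip fg\triangleq\sum_{u}\deg(u)f(u)g(u),\qquad
\norm f\triangleq\sum_u\deg(u)|f(u)|.
\]
Thus $\norm\cdot$ is always the degree-weighted $\ell_1$ norm. For an edge $e=\{u,w\}$ we put $f(e)\triangleq f(u)+f(w)$.

\paragraph{Pagerank.}
Let $(Pf)(u)$ be the average of $f$ over the neighbours of $u$. The triangle inequality gives $\norm{Pf}\le\norm f$. For a teleport probability $\alpha\in(0,1]$, define
\[
\lambda\triangleq\frac{1-\alpha}{2\alpha},\qquad T\triangleq I+\lambda(I+P).
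\]
The vector $T^{-1}\chi_v/\deg(v)$ is a signed, degree-normalised Pagerank vector with seed $v$. Grouping terms by edge gives
\begin{equation}\label{eq:form}
\ip{Tf}{g}=\ip fg+\lambda\sum_{e\in E}f(e)g(e)=\ip f{Tg}.
\end{equation}

\section{The Algorithm for Undirected Graphs}\label{sec:upper}

\subsection{The Reduction to Signed Vectors}

We represent a pair by its \emph{signed indicator} $s=\chi_L-\chi_R$, which has $\norm s=\vol(L\cup R)$. An edge $e=\{u,w\}$ has $s(e)=0$ if it lies in $E(L,R)$, and $|s(e)|=|s(u)|+|s(w)|$ otherwise. Hence
\begin{equation}\label{eq:ratio}
\sum_{e\in E}|s(e)|=\vol(L\cup R)-2|E(L,R)|=\beta(L,R)\,\norm s.
\end{equation}
In the other direction, a vector $x$ defines \emph{sweep pairs}: order its support by decreasing $|x(u)|$, breaking ties arbitrarily, take a non-empty prefix, and split it by the sign of $x$.

\subsection{Design of the Algorithm}

The following is the algorithm of Macgregor and Sun, written on $G$ itself and with the acceptance threshold as a separate input.

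\begin{algo}\label{alg}
The input is a graph $G$, a seed $v$, a volume $\gamma\ge1$, a ratio $\beta\in(0,1/20]$ and a threshold $\phi$.
\begin{enumerate}
\item Put $\alpha=20\beta$ and $\epsilon=1/(20\gamma)$. Start with $r_1=\chi_v$ and $r_2=p_1=p_2=0$.
\item While some $u\in V$ and $i\in\{1,2\}$ satisfy $r_i(u)\ge\epsilon\deg(u)$, \emph{push} the amount $m=r_i(u)$ at $u$:
\begin{itemize}
\item add $\alpha m$ to $p_i(u)$, and replace $r_i(u)$ by $(1-\alpha)m/2$;
\item add $(1-\alpha)m/(2\deg(u))$ to $r_{3-i}(w)$ for each neighbour $w$ of $u$.
\end{itemize}
\item Let $x(u)=(p_1(u)-p_2(u))/\deg(u)$. Return the first sweep pair of $x$ with ratio at most $\phi$, if there is one.
\end{enumerate}
\end{algo}

The call in Claim~MS is Algorithm~\ref{alg} with $\phi=\sqrt{7560\beta}$. It sets $\alpha=7560\beta/378=20\beta$, so it too requires $\beta\le1/20$, and it performs the same pushes. It then sweeps the double cover, with the positive part of $p_1-p_2$ on the first copy of $V$ and the negative part on the second. Each of its sweep sets consists of $L'$ in the first copy and $R'$ in the second, for a sweep pair $(L',R')$ of $x$. Such a set contains $|E(L',R')|$ edges and has volume $\vol(L'\cup R')$, which is at most half the volume of the cover. Its conductance is therefore $\beta(L',R')$.

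\subsection{Analysis of the Algorithm}

Everything below holds for any order of the pushes. Let $U$ be the set of vertices at which a push occurs, and define the \emph{mass} and the \emph{signed residual} by
\[
\mu\triangleq p_1+p_2+r_1+r_2,\qquad y(u)\triangleq\frac{r_1(u)-r_2(u)}{\deg(u)}.
\]

\begin{lemma}\label{lem:push}
The pushed amounts sum to at most $1/\alpha$, so Step~2 terminates. At that point $\mu(u)\ge\epsilon\deg(u)/2$ for all $u\in U$, the support of $x$ lies in $U$, and $\vol(U)\le2/\epsilon$. Moreover,
\begin{equation}\label{eq:inv}
Tx+y=\frac{\chi_v}{\deg(v)},\qquad \norm x\le1,\qquad \max_u|y(u)|\le\epsilon.
\end{equation}
\end{lemma}

The bound on the ratio uses only~\eqref{eq:inv}. It comes from two facts about the part of $x$ above the level $\epsilon$,
\[
M\triangleq\sum_u\deg(u)\max\{|x(u)|-\epsilon,0\}.
\]
The first is that $M$ is large for many seeds in the target pair.

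\begin{lemma}\label{lem:mass}
Suppose that $\beta(L,R)\le\beta$ and $\vol(L\cup R)\le\gamma$. There is a set $C\subseteq L\cup R$ with $\vol(C)\ge\vol(L\cup R)/2$ such that $M\ge4/5$ for every seed $v\in C$.
\end{lemma}

The second is that a large $M$ forces a good sweep pair.

\begin{lemma}\label{lem:sweep}
If $x\neq0$, the least ratio $\phi_*$ of a sweep pair of $x$ satisfies $\lambda\,\phi_*^2M^2\le\ln(1/\epsilon)$.
\end{lemma}

Substituting the values of $\alpha$ and $\epsilon$ gives the corrected theorem.

\begin{theorem}\label{thm:upper}
Let $0<\beta\le1/20$, and suppose that $G$ contains a pair with $\beta(L,R)\le\beta$ and $\vol(L\cup R)\le\gamma$. There is a set $C\subseteq L\cup R$ with $\vol(C)\ge\vol(L\cup R)/2$ such that, for every $v\in C$ and every
\[
\phi\ge\sqrt{63\,\beta\ln(30\gamma)},
\]
Algorithm~\ref{alg} returns a pair with $\beta(L',R')\le\phi$ and $\vol(L'\cup R')\le40\gamma$, in time $O(\beta^{-1}\gamma\log n)$.
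\end{theorem}

Since $7560=63\cdot120$ and $\ln(30\cdot10^{50})<119$, the original threshold is admissible unless $\gamma$ is astronomically large.

\begin{corollary}
Claim~MS holds as stated whenever $\gamma\le10^{50}$.
\end{corollary}

\section{The Lower Bound}\label{sec:lower}

We now show that the logarithm in Theorem~\ref{thm:upper} is needed.

\subsection{The Construction by Subdivision}

The only outside result we use is the existence of cubic expanders.

\begin{proposition}[see Bollob\'as~\cite{Bol}]\label{prop:exp}
There is a constant $h\in(0,1]$ such that, for every sufficiently large even $N$, some simple $3$-regular graph $X$ on $N$ vertices has $|\partial_XB|\ge h|B|$ for all vertex sets $B$ with $|B|\le N/2$.
\end{proposition}

Fix $\beta\in(0,1/20]$. Let $k\ge640$ be an integer with $2^k\ge1/\beta$, large enough that Proposition~\ref{prop:exp} gives a graph $X$ with $N=2^{k+5}$ vertices. Let $\ell$ be the least even integer with $\ell\ge4/\sqrt{\beta k}$. We obtain $G$ by replacing each edge of $X$ with a path of $\ell$ edges, called a \emph{link}, and we put
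\[
\gamma\triangleq\vol(V)=3N\ell=96\,\ell\,2^k.
\]
The graph $G$ is connected, and it is bipartite because $\ell$ is even. Its two sides form a pair of ratio $0$ and volume $\gamma$.

\subsection{Analysis of the Construction}

We show that small sets of $G$ expand, and that the algorithm sees only small sets.

\begin{lemma}\label{lem:expand}
Every $S\subseteq V$ with $\vol(S)\le\gamma/4$ satisfies $|\partial S|\ge h\,\vol(S)/(5\ell)$.
\end{lemma}

\begin{lemma}\label{lem:small}
For every seed and every order of pushes, Algorithm~\ref{alg} with parameters $\gamma$ and $\beta$ has $\vol(U)\le\gamma/4$.
\end{lemma}

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $k_0$ with the following property. For every $\beta\in(0,1/20]$ and every integer $k\ge\max\{k_0,\log_2(1/\beta)\}$, there is a connected bipartite graph of maximum degree $3$ and volume $\gamma\in[2^k,4^k]$ on which, for every seed and every order of pushes, all sweep pairs of Algorithm~\ref{alg} satisfy
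\[
\beta(L',R')\ge c\,\min\bigl\{1,\sqrt{\beta\ln\gamma}\bigr\}.
\]
\end{theorem}

Given any constant $K$, choose $\beta<(c/K)^2$ and then $k$ so large that $\beta\ln\gamma\ge1$. The hypotheses of Claim~MS hold, but with threshold $K\sqrt\beta$ the algorithm returns nothing from any seed.

\begin{corollary}
Claim~MS is false, and it remains false with any acceptance threshold $O(\sqrt\beta)$.
\end{corollary}

\paragraph{Further Discussion.}
The counterexample does not rely on the target having ratio exactly $0$. Removing vertices of total volume $\omega$ from one side of the pair gives ratio $\omega/(\gamma-\omega)$. This can be placed in $[\beta/2,\beta]$, since degrees are at most $3$ and $\beta\gamma\ge192$.

The gap in~\cite{MS} is in the proof of their Lemma~6. That proof rescales the edge weights so that the double cover has constant volume, and then applies their Lemma~13. However, the base case of Lemma~13 needs every interior breakpoint of the Lov\'asz--Simonovits curve to be at distance at least $1$ from both ends. This holds for integer degrees and fails after the rescaling, which is the step that removes the logarithm.

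\appendix

\section{Omitted detail from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
The four vectors stay non-negative, and $\sum_u\mu(u)=1$ throughout. This gives $\norm x\le1$. A push of amount $m\ge\epsilon$ adds $\alpha m$ to $p_1+p_2$, so the amounts sum to at most $1/\alpha$ and the loop ends. The stopping rule then gives $|y(u)|\le\epsilon$.

A push at $u$ leaves mass at least $m/2\ge\epsilon\deg(u)/2$ at $u$, and pushes elsewhere do not decrease $\mu(u)$. Summing over $U$ gives $\vol(U)\le2/\epsilon$. Outside $U$ we have $p_1=p_2=0$.

The equation in~\eqref{eq:inv} holds initially. For a push at $(u,i)$, let $q=(-1)^{i-1}m\chi_u/\deg(u)$. The push adds $\alpha q$ to $x$, and adds $-q+\frac{1-\alpha}2(q-Pq)=-\alpha Tq$ to $y$. Hence $Tx+y$ never changes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
For every $f$ we have $\norm{Tf}\ge(1+\lambda)\norm f-\lambda\norm{Pf}\ge\norm f$, so $T$ is invertible. Let $S=L\cup R$, $s=\chi_L-\chi_R$ and $z=T^{-1}s$. Then $\norm z\le\norm s\le\gamma$. By~\eqref{eq:ratio} and $2\lambda\le1/(20\beta)$,
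\[
\norm{s-z}\le\norm{Ts-s}=\lambda\sum_u\Bigl|\sum_{e\ni u}s(e)\Bigr|\le2\lambda\beta\,\vol(S)\le\frac{\vol(S)}{20}.
\]
By Markov's inequality, $C=\{u\in S:|z(u)|\ge9/10\}$ has volume at least $\vol(S)/2$. For a seed $v\in C$, pairing~\eqref{eq:inv} with $z$ gives $z(v)=\ip xs+\ip yz$. Therefore
\[
M\ge|\ip xs|-\epsilon\,\vol(S)\ge|z(v)|-\epsilon\norm z-\epsilon\,\vol(S)\ge\frac9{10}-2\epsilon\gamma=\frac45.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
For $t\ge0$, let $s_t(u)$ be the sign of $x(u)$ if $|x(u)|>t$, and $0$ otherwise. Each non-zero $s_t$ is the signed indicator of a sweep pair, and $|x(u)|\le\norm x\le1$. Hence~\eqref{eq:ratio} gives
\begin{equation}\label{eq:coarea}
\phi_*M=\phi_*\int_\epsilon^1\norm{s_t}\,dt\le\sum_e\int_\epsilon^1|s_t(e)|\,dt.
\end{equation}
Since $s_t(u)$ is an odd, non-decreasing function of $x(u)$, the number $s_t(e)$ is either $0$ or has the sign of $x(e)$. In particular, edges with $x(e)=0$ contribute nothing, and we omit them from all sums.

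For $t\ge\epsilon$ we have $\ip{x+y}{s_t}\ge0$, because $|x|>\epsilon\ge|y|$ on the support of $s_t$. Pairing~\eqref{eq:inv} with $s_t$ and using~\eqref{eq:form}, we get
\begin{equation}\label{eq:flow}
\lambda\sum_e|s_t(e)|\,|x(e)|=s_t(v)-\ip{x+y}{s_t}\le1.
\end{equation}
Next, $x=\int_0^1s_t\,dt$, so the sign property gives $\int_0^1|s_t(e)|\,dt=|x(e)|$. For $e=\{u,w\}$, the integrand vanishes when $t\ge|x(u)|+|x(w)|$. Hence
\begin{equation}\label{eq:total}
\sum_e\int_0^1\frac{t\,|s_t(e)|}{|x(e)|}\,dt\le\sum_{\{u,w\}\in E}\bigl(|x(u)|+|x(w)|\bigr)\le\norm x\le1.
\end{equation}
Applying the Cauchy--Schwarz inequality to~\eqref{eq:coarea}, and then~\eqref{eq:flow} and~\eqref{eq:total}, we conclude that
\[
\lambda\,\phi_*^2M^2\le
\Biggl(\int_\epsilon^1\lambda\sum_e|s_t(e)|\,|x(e)|\,\frac{dt}t\Biggr)
\Biggl(\sum_e\int_\epsilon^1\frac{t\,|s_t(e)|}{|x(e)|}\,dt\Biggr)
\le\ln\frac1\epsilon.\qedhere
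\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C$ from Lemma~\ref{lem:mass} and let $v\in C$. Then $x\ne0$, and Lemma~\ref{lem:sweep} gives $\lambda\phi_*^2\le\frac{25}{16}\ln(20\gamma)$. Since $2\alpha\lambda+\alpha=1$ and $\phi_*\le1$,
\[
\phi_*^2\le2\alpha\lambda\phi_*^2+\alpha\le62.5\,\beta\ln(20\gamma)+20\beta\le63\,\beta\ln(30\gamma).
\]
So the algorithm returns a pair, and its volume is at most $\vol(U)\le2/\epsilon=40\gamma$.

Store the non-zero entries in a balanced search tree, and the eligible $(u,i)$ in a queue. A push at $u$ takes time $O(\deg(u)\log n)$ and has $\deg(u)\le m/\epsilon$. By Lemma~\ref{lem:push}, these degrees sum to at most $1/(\alpha\epsilon)=\gamma/\beta$. Sorting the support of $x$ and updating the ratio one vertex at a time takes a further $O(\vol(U)\log n)=O(\gamma\log n)$ time.
\end{proof}

\section{Omitted detail from Section~\ref{sec:lower}}

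\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Let $B$ be the set of vertices of $X$ that lie in $S$, let $a$ be the number of links contained in $S$, and let $b=|\partial S|$. Any other link that meets $S$ contains an edge of $\partial S$, so at most $a+b$ links meet $S$. Counting volumes and link ends gives
\[
2\ell a\le\vol(S)\le2\ell(a+b),\qquad 2a\le3|B|\le2(a+b).
\]
In particular $a\le\gamma/(8\ell)=3N/8$. If $a>b$, then $3|B|\le4a\le3N/2$, so Proposition~\ref{prop:exp} gives $b\ge|\partial_XB|\ge h|B|\ge2ha/3$. Thus $a\le3b/(2h)$, and this bound also holds if $a\le b$. Hence $\vol(S)\le2\ell(a+b)\le5\ell b/h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We track a smoothed distance from the seed. Let $o$ be an end of a link containing $v$. On the vertices of $X$, let $g$ be the distance from $o$ in $X$. On a link $u_0,\dots,u_\ell$, oriented so that $g(u_\ell)-g(u_0)\in\{0,1\}$, put
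\[
g(u_j)=g(u_0)+\bigl(g(u_\ell)-g(u_0)\bigr)(j/\ell)^2.
\]
Then $g\ge0$ and $g(v)\le1$. We also have $Pg\le g+\ell^{-2}$ everywhere. Indeed, inside a link $Pg-g$ equals $(g(u_\ell)-g(u_0))/\ell^2$, and at a vertex $u$ of $X$ every neighbour in $G$ has value at most $g(u)+\ell^{-2}$.

Let $\Psi=\sum_u\mu(u)g(u)$, which is initially at most $1$. A push of amount $m$ at $u$ changes $\Psi$ by
\[
\frac{(1-\alpha)m}2\bigl((Pg)(u)-g(u)\bigr)\le\frac m{2\ell^2}.
\]
By Lemma~\ref{lem:push}, the amounts sum to at most $1/(20\beta)$. Since $\beta\ell^2\ge16/k$ and $k\ge640$, at termination
\[
\Psi\le1+\frac1{40\beta\ell^2}\le1+\frac k{640}\le\frac k{320}.
\]
Every $u\in U$ has $\mu(u)\ge\deg(u)/(40\gamma)$, again by Lemma~\ref{lem:push}. So the vertices of $U$ with $g\ge k$ have volume at most $40\gamma\Psi/k\le\gamma/8$.

If $g(u)<k$, then every edge at $u$ lies on a link with an end within distance $k-1$ of $o$ in $X$. There are fewer than $2^{k+1}$ such ends, and hence at most $3\cdot2^{k+1}$ such links. So the vertices with $g<k$ have volume at most $12\,\ell\,2^k=\gamma/8$. Adding the two bounds proves the lemma.
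\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the graph $G$ constructed in Section~\ref{sec:lower}. By the choice of $\ell$ and $k$,
\[
\ell\le2+\frac4{\sqrt{\beta k}}\le\frac6{\min\{1,\sqrt{\beta k}\}}\le6\cdot2^{k/2}.
\]
Hence $2^k\le\gamma\le576\cdot2^{3k/2}\le4^k$, and so $\ln\gamma\le2k$. Let $(L',R')$ be any sweep pair and let $S=L'\cup R'$. Since $S\subseteq U$, Lemma~\ref{lem:small} gives $\vol(S)\le\gamma/4$. Each edge of $\partial S$ contributes $1$ to the sum in~\eqref{eq:ratio}, so Lemma~\ref{lem:expand} gives
\[
\beta(L',R')\ge\frac{|\partial S|}{\vol(S)}\ge\frac h{5\ell}\ge\frac h{30}\min\bigl\{1,\sqrt{\beta k}\bigr\}\ge\frac h{50}\min\bigl\{1,\sqrt{\beta\ln\gamma}\bigr\}.\qedhere
\]
\end{proof}

\end{document}
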